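\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\toro}{\mathbb T}
\newcommand{\F}{F^{**}}
\newcommand{\Fe}{F_\eps}
\newcommand{\ue}{u_\eps}
\newcommand{\bu}{\overline u}
\newcommand{\bue}{\overline u_\eps}
\newcommand{\spazio}{\mathcal H^{-1}_m}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\hw}{\widehat w}
\newcommand{\ha}{\widehat a}
\newcommand{\sw}{\mathsf w}
\newcommand{\st}{\mathsf t}
\DeclareMathOperator{\sgn}{sgn}

\title[Convergence of the Cahn-Hilliard equation]{Convergence of the Cahn-Hilliard equation in arbitrary dimension, with optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

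\begin{document}
\begin{abstract}
We study the limit $\eps\downarrow0$ of the equation $u_t=\Delta(W'(u)-\eps^2\Delta u)$ on the $d$-dimensional torus. For every $d$ and for a general double-well potential $W$, solutions with well-prepared initial data converge to the solution of a Stefan problem. This was known for $d=1$. For the quartic potential we also prove an error estimate of order $\eps^{1/3}$ in $H^{-1}$, and show that this order is optimal.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the behaviour as $\eps\downarrow0$ of the solution $\ue$ of
\begin{equation}\label{ch}
\partial_t\ue=\Delta\big(W'(\ue)-\eps^2\Delta\ue\big)\quad\text{in }(0,+\infty)\times\toro,\qquad \ue(0)=\bue,
\end{equation}
where $\toro=\R^d/\mathbb Z^d$ and $d\ge1$. The potential $W$ has two wells, the model case being
\begin{equation}\label{quartic}
W(s)=\tfrac14(1-s^2)^2 .
\end{equation}
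Let $W^{**}$ be the convex envelope of $W$, and set
\[
\Fe(v)=\int_\toro\Big(\frac{\eps^2}2|\nabla v|^2+W(v)\Big)dx,\qquad \F(v)=\int_\toro W^{**}(v)\,dx .
\]
Problem \eqref{ch} is the $H^{-1}$-gradient flow of $\Fe$. The functionals $\Fe$ $\Gamma$-converge to $\F$, whose gradient flow is the Stefan problem
\begin{equation}\label{stefan}
\partial_tu=\Delta\beta(u),\qquad u(0)=\bu,\qquad\text{where }\beta=(W^{**})'.
\end{equation}
Since the $\Fe$ are not uniformly semiconvex, this does not imply the convergence of the flows.

Bellettini, Bertini, Mariani and Novaga \cite{BBMN} proved that $\ue\to u$ when $d=1$ and the initial data are well prepared, that is,
\begin{equation}\label{wp}
\bue\to\bu\ \text{ in }H^{-1}(\toro),\qquad \Fe(\bue)\to\F(\bu)<+\infty .
\end{equation}
Following Sandier and Serfaty \cite{SS}, they reduce the problem to a $\Gamma$-liminf inequality for the slopes of $\Fe$, which they obtain by integrating between critical points. This argument is one-dimensional and gives no rate. Delgadino \cite{De} treated a degenerate mobility, again for $d=1$. The recent work \cite{CFP}, on a related regularization, is also one-dimensional. In several dimensions Colli and Fukao \cite{CF} derive \eqref{stefan} from Cahn-Hilliard systems, but there the nonconvex part of the potential vanishes with $\eps$. For a fixed nonconvex $W$ we know of no convergence theorem for $d\ge2$, and of no error estimate in any dimension.

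Our results are, informally, the following. Under \eqref{wp}, $\ue$ converges to $u$ in every dimension (Theorem \ref{t:conv}). For the potential \eqref{quartic}, and again in every dimension,
\[
\|\ue(t)-u(t)\|_{-1}\le C\eps^{1/3}
\]
whenever the initial error is of the corresponding order (Theorem \ref{t:rate}). The reverse inequality then holds at all times at which $\{|u(t)|<1\}$ has positive measure (Proposition \ref{p:opt}). The exponent has the same origin as in the coarsening bound of Kohn and Otto \cite{KO}: a microstructure of size $\ell$ lies at distance $\ell$ from its average and has energy $\eps/\ell$. For \eqref{quartic} we also extend the slope inequality of \cite{BBMN} to all dimensions (Corollary \ref{c:slope}).

Two restrictions should be noted. We assume that $\{W>W^{**}\}$ is a single interval, whereas \cite{BBMN} allows finitely many; the case of several intervals remains open for $d\ge2$. Moreover, the rate is proved only for \eqref{quartic}.

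The difficulty is that a function with bounded slope may resemble, at scale $\eps$, any entire solution of the Allen-Cahn equation with constant forcing. For the error estimate we use the function itself as an obstacle in a monotone family of minimum problems. The average of the minimizers is an approximate temperature, whose Dirichlet integral does not exceed that of the chemical potential. This is a diffuse analogue of the level set description of total variation denoising \cite{Ch}, for which gradient bounds are known \cite{Po}. The contraction argument in Lemma \ref{l:grad} is in the spirit of \cite{CT,BC}, and the telescoping in Lemma \ref{l:nuc} is that of Edmonds' greedy algorithm \cite{Ed}. For general $W$ we do not use a slope inequality. The sliding method \cite{BCN} separates the stable phase from all other states, a local energy inequality prevents this phase from deteriorating, and a discrete chain rule as in \cite{AL} concludes the proof.

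\section{Notation}
Integrals with no domain are over $\toro$. We write $\|\cdot\|_p$ for the norm of $L^p(\toro)$, and $\|\cdot\|=\|\cdot\|_2$. The space $\spazio$ consists of the elements of $H^{-1}(\toro)$ with mean $m$, with the distance given by $\|\Delta f\|_{-1}=\|\nabla f\|$. We set $s_\pm=(\pm s)\vee0$, $[s]_L=(s\wedge L)\vee(-L)$ and $f^h=f(\cdot+h)$, and denote by $\rho_\eps$ a standard mollifier supported in $B_\eps$.

We use the following chain rule \cite[Lemma 3.3]{Br}. If $\mathcal J$ is convex and lower semicontinuous on $\spazio$, $v\in H^1(0,T;\spazio)$, and $\zeta\in L^2(0,T;H^1)$ is a subgradient of $\mathcal J$ at $v(t)$ for a.e.\ $t$, then $\mathcal J(v)$ is absolutely continuous with derivative $\langle\partial_tv,\zeta\rangle$.

\subsection{Assumptions on $W$}\label{s:W}
We assume that $W\in\mathcal C^2(\R)$ and
\begin{enumerate}
\item[i)] $W(\pm1)=0$, and $W>0$ elsewhere;
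\item[ii)] $W'$ is strictly increasing on $(-\infty,-1]$ and on $[1,+\infty)$, and $\liminf_{|s|\to\infty}W''(s)>0$;
\item[iii)] $|W'|\le C(1+W)$.
\end{enumerate}
Up to affine normalizations, this includes all potentials of \cite{BBMN} for which $\{W>W^{**}\}$ is an interval and which are uniformly convex at infinity. We let $\gamma$ be the inverse of $\beta$ on $\R\setminus\{0\}$, with $\gamma(0)=0$. We denote by $W^*$ the Legendre transform of $W$, and by $W_L$ the convex function with $W_L(0)=0$ and $W_L'=[\beta]_L$.

\subsection{The functionals $|\nabla\Fe|$, $|\nabla\F|$, $\Phi_\eps$, $X_\eps$}
Let $\mu_\eps(v)=W'(v)-\eps^2\Delta v$. We set $|\nabla\Fe|(v)=\|\nabla\mu_\eps(v)\|$ if $v\in H^2$ and $\mu_\eps(v)\in H^1$, and $|\nabla\F|(v)=\|\nabla\beta(v)\|$ if $\beta(v)\in H^1$. Otherwise the slopes are $+\infty$. Given $K\ge1$, let $\tau=\eps^{2/3}$ and
\[
\Phi_\eps(v)=\max\Big\{\int\Big(\xi v-W^*(\xi)-\frac\tau2|\nabla\xi|^2\Big):\ \xi\in H^1,\ |\xi|\le K\Big\},\qquad X_\eps=\Fe-\Phi_\eps .
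\]
Thus $\Phi_\eps$ is a Moreau-Yosida regularization of $\int W_K$. It is convex, and
\[
0\le\Phi_\eps(v)\le\int W_K(v)\le\F(v)\le\Fe(v).
\]
The unique maximizer $\xi_\eps(v)$ is a subgradient of $\Phi_\eps$ at $v$, and
\begin{equation}\label{mono}
\tau\|\nabla(\xi_\eps(v)-\xi_\eps(v'))\|^2\le\int(v-v')(\xi_\eps(v)-\xi_\eps(v')).
\end{equation}

\section{Statement of the main results}
Let $\bue,\bu\in\spazio$ satisfy $\Fe(\bue)+\F(\bu)<+\infty$. Since $\Fe$ is semiconvex and $\F$ is convex on $\spazio$, they have unique gradient flows $\ue$ and $u$ with these initial data \cite{Br}. These solve \eqref{ch} and \eqref{stefan}. Writing $\mu_\eps=\mu_\eps(\ue)$, for all $t\ge0$ we have
\begin{equation}\label{energy}
\Fe(\ue(t))+\int_0^t\|\nabla\mu_\eps\|^2=\Fe(\bue),\qquad \F(u(t))+\int_0^t\|\nabla\beta(u)\|^2=\F(\bu).
\end{equation}

\begin{theorem}[{\bf Convergence of solutions}]\label{t:conv}
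Let $d\ge1$, let $W$ be as in Section \ref{s:W}, and assume \eqref{wp}. Then for every $T>0$
\[
\ue\to u\ \text{ in }\mathcal C^0([0,T];\spazio),\qquad \nabla\mu_\eps\to\nabla\beta(u)\ \text{ in }L^2((0,T)\times\toro),
\]
and $\Fe(\ue(t))\to\F(u(t))$ for all $t\ge0$.
\end{theorem}

In the rest of this section $W$ is given by \eqref{quartic}, $d\ge1$, and $\eps\le\eps_0$, where $\eps_0\in(0,1]$ depends only on $d$. We measure the initial error by
\[
\mathcal R_\eps=\|\bue-\bu\|_{-1}^2+\Big(\Fe(\bue)-\F(\bu)-\int\beta(\bu)(\bue-\bu)\Big),
\]
where the bracket is nonnegative by convexity.

\begin{theorem}[{\bf Error estimate}]\label{t:rate}
Assume $\beta(\bu)\in H^1\cap L^\infty$. For every $T>0$ there is $C=C(d,T,\bu)$ such that
\begin{equation}\label{rate}
\|\ue(t)-u(t)\|_{-1}^2+\Fe(\ue(t))-\F(\ue(t))\le C\big(\mathcal R_\eps+\eps^{2/3}\big),\qquad t\in[0,T].
\end{equation}
\end{theorem}

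\begin{proposition}[{\bf Optimality}]\label{p:opt}
{\rm(a)} If $\bu\in H^1\cap L^\infty$, there exist $\bue\in\spazio$ with $\mathcal R_\eps\le C\eps^{2/3}$.

{\rm(b)} Assume \eqref{wp}, and let $t\ge0$ be such that $\{|u(t)|<1\}$ has positive measure. Then
\[
\liminf_{\eps\downarrow0}\ \eps^{-1}\|\ue(t)-u(t)\|_{-1}\big(\Fe(\ue(t))-\F(\ue(t))\big)>0 .
\]
\end{proposition}

At such a time, the left-hand side of \eqref{rate} is therefore at least $c\eps^{2/3}$ for small $\eps$. For data with $\mathcal R_\eps=O(\eps^{2/3})$, the distance $\|\ue(t)-u(t)\|_{-1}$ is exactly of order $\eps^{1/3}$.

Theorem \ref{t:rate} rests on the following time-independent inequality.

\begin{theorem}[{\bf Slope estimate}]\label{t:slope}
For $K\ge1$ and $\theta\in(0,1)$ there is $C=C(d,K,\theta)$ such that, whenever $|\nabla\Fe|(v)<+\infty$, the functions $\mu=\mu_\eps(v)$ and $\xi=\xi_\eps(v)$ satisfy
\begin{equation}\label{slope}
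\|\nabla\xi\|^2\le\|\nabla\mu\|^2+\theta\big(\|\nabla(\mu-\xi)\|^2+X_\eps(v)\big)+C\eps^{2/3}\big(1+\|\nabla\mu\|^2\big).
\end{equation}
\end{theorem}

\begin{corollary}[{\bf $\Gamma$-liminf of the slopes}]\label{c:slope}
If $v_\eps\to v$ in $\spazio$ and $\sup_\eps\Fe(v_\eps)<+\infty$, then $\liminf_{\eps\downarrow0}|\nabla\Fe|(v_\eps)\ge|\nabla\F|(v)$.
\end{corollary}

\section{Proof of Theorem \ref{t:slope}: preliminary lemmata}\label{s:prel}
In Sections \ref{s:prel}--\ref{s:slope} we fix $K,\eps,v,\mu,\xi$ as in Theorem \ref{t:slope}, and set
\[
X=X_\eps(v),\qquad\Lambda=1+\|\nabla\mu\|,\qquad M=7K+16 .
\]
Constants $C,c>0$ depend only on $d$ and $K$. Each statement has a \emph{symmetric} one, obtained by changing $v$ into $-v$.

We may assume that $v$ is smooth. Indeed, take smooth $g_n\to\mu+2v$ in $H^1$ and solve $v_n^3+v_n-\eps^2\Delta v_n=g_n$. Then $v_n\to v$ in $H^1\cap L^4$ and $\mu_\eps(v_n)=g_n-2v_n\to\mu$ in $H^1$. By \eqref{mono}, all terms of \eqref{slope} pass to the limit.

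Let $B(r)=W(1+|r|)$, so that $B'(r)=2r+3r|r|+r^3$, and let $k=(B')^{-1}$. Then $\gamma=k+\sgn$. The function $k$ is odd and $\frac12$-Lipschitz. On $[0,+\infty)$ it is concave and satisfies $k(2s)\ge2^{1/3}k(s)$. Hence
\begin{equation}\label{k}
k(s)-k(s')\le2k\big(\tfrac{s-s'}2\big)\le2^{2/3}k(s-s'),\qquad s\ge s'.
\end{equation}
Set $N(r,\chi)=W'(r+\chi)-B'(r)$. Then $N(-r,-\chi)=-N(r,\chi)$, and for $r\ge0$, with $y=1+\chi$,
\begin{equation}\label{N}
\begin{aligned}
N(r,\chi)&=W'(\chi)-3r(1-\chi^2)-3r^2(1-\chi)\\
&=-(1-\chi)\big(y^2-(1-3r)y+3r^2\big).
\end{aligned}
\end{equation}
In particular $\partial_\chi N\ge-1$, and $\chi N>0$ for $|\chi|>1$. For $|\chi|\le1$ the function $N$ is nonincreasing in $r$, and strictly decreasing if $|\chi|<1$.

For Lipschitz $f$, let $r=r[f]$ solve $B'(r)-\eps^2\Delta r=f$. This map is order preserving. Define
\[
\E[f](\chi)=\int\Big(\frac{\eps^2}2|\nabla\chi|^2+W(r+\chi)-B(r)-B'(r)\chi\Big).
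\]
Critical points of $\E[f]$ solve
\begin{equation}\label{EL}
\eps^2\Delta\chi=N(r[f],\chi),
\end{equation}
and
\begin{equation}\label{mod}
\E[f](p\vee q)+\E[f](p\wedge q)=\E[f](p)+\E[f](q).
\end{equation}
The function $\chi_0=v-r[\mu]$ solves \eqref{EL} with $f=\mu$, so $|\chi_0|\le1$ by the maximum principle.

If $f<\mu$, let $\chi[f]$ be the largest minimizer of $\E[f]$ under the constraint $\chi\le\chi_0$. If $f>\mu$, let $\chi[f]$ be the smallest minimizer under the constraint $\chi\ge\chi_0$. They exist by \eqref{mod}, and truncation gives $|\chi[f]|\le1$. The obstacle $\chi_0$ is a supersolution of \eqref{EL} in the first case and a subsolution in the second. Hence it exerts no force, and $\chi[f]$ solves \eqref{EL}. Finally, \eqref{mod} and the monotonicity of $N$ show that $f\mapsto\chi[f]$ is order preserving.

We write $r_t=r[\mu-t]$, $\E_t=\E[\mu-t]$ and, for $t\ne0$, $\chi_t=\chi[\mu-t]$. The family $(\chi_t)_{t\in\R}$ is nonincreasing. Set
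\[
w=\frac12\int_{-M}^M\chi_t\,dt .
\]

\begin{lemma}[{\bf Gradient bounds}]\label{l:grad}
We have $\|\nabla w\|\le\|\nabla\mu\|$, and
\begin{equation}\label{transl}
\Big\|\int_{-M}^M|\chi_t^h-\chi_t|\,dt\Big\|\le4|h|\,\|\nabla\mu\|,\qquad h\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\kappa\in(0,1)$. For Lipschitz $f$ with $\|f-\mu\|_\infty\le\kappa/2$ let
\[
\sw[f]=\frac12\int_{\kappa<|t|<M}\chi[f-t]\,dt .
\]
This map is order preserving. For $0\le s\le\kappa/2$ a change of variables gives
\begin{equation}\label{sup}
\begin{aligned}
2(\sw[\mu+s]-\sw[\mu])&=\Big(\int_{\kappa-s}^\kappa-\int_{M-s}^M+\int_{-M-s}^{-M}-\int_{-\kappa-s}^{-\kappa}\Big)\chi_t\,dt\\
&\le s(\chi_0+1+1-\chi_0)=2s .
\end{aligned}
\end{equation}

Let $V(f)=\E[f](\chi[f])$. Along a segment $f_s=f+sg$ lying on one side of $\mu$, the function $V(f_s)$ is Lipschitz. For a.e.\ $s$ its derivative can be computed with $\chi=\chi[f_s]$ frozen. Since $\dot r=\partial_sr[f_s]$ solves $B''(r)\dot r-\eps^2\Delta\dot r=g$, by \eqref{EL} this derivative equals
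\[
\int\big(N(r,\chi)-B''(r)\chi\big)\dot r=-\int g\,\chi[f_s].
\]
Taking $g=-1$ we find
\[
2\int\sw[f]=V(f-M)-V(f-\kappa)+V(f+\kappa)-V(f+M).
\]
We differentiate this identity in a direction $g\ge0$. As $\chi[f_s-\kappa]\le\chi_0\le\chi[f_s+\kappa]$, we obtain
\begin{equation}\label{L1}
\int\big(\sw[f+g]-\sw[f]\big)\le\int g .
\end{equation}
Comparing $f$ with $f\wedge(\mu+s)$, we deduce from \eqref{sup} and \eqref{L1} that
\[
\int(\sw[f]-\sw[\mu]-s)_+\le\int(f-\mu-s)_+,\qquad s\ge0 .
\]
Integrating in $s$ and adding the symmetric inequality, we get
\begin{equation}\label{L2}
\|\sw[f]-\sw[\mu]\|\le\|f-\mu\| .
\end{equation}

We claim that $\chi[\mu^h-t]=\chi_t^h$ for all $|t|\ge\kappa$, if $|h|$ is small. This is clear if $\chi_0$ is constant. Otherwise $\chi_{\kappa/2}<\chi_0$ everywhere. Indeed, at a contact point the strong maximum principle would give $\chi_{\kappa/2}\equiv\chi_0$, hence $N(r_{\kappa/2},\chi_0)\equiv N(r_0,\chi_0)$ and $\chi_0^2\equiv1$. For small $|h|$ and $t\ge\kappa$ we therefore have
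\[
\chi[\mu^h-t]\le\chi_{\kappa/2}\le\chi_0^h,\qquad\chi_t^h\le\chi_0 .
\]
These two functions are the largest minimizers of $\E[\mu^h-t]$ below $\chi_0$ and below $\chi_0^h$ respectively. Each is admissible for the other problem, so they coincide. The case $t\le-\kappa$ is symmetric.

Now \eqref{L2} with $f=\mu^h$ gives $\|\nabla\sw[\mu]\|\le\|\nabla\mu\|$. Moreover, for small $|h|$,
\[
\int_{\kappa<|t|<M}|\chi_t^h-\chi_t|\,dt\le2\big(\sw[\mu\vee\mu^h]-\sw[\mu\wedge\mu^h]\big).
\]
By \eqref{L2}, the left-hand side has norm at most $4|h|\,\|\nabla\mu\|$, and this extends to all $h$ by the triangle inequality. It remains to let $\kappa\downarrow0$.
\end{proof}

We now compare $\chi_t$ with the zeros of $N$. Let $\mathcal K_\eps$ be the fundamental solution of $2-\eps^2\Delta$ in $\R^d$. Since $B''\ge2$, Kato's inequality gives $(2-\eps^2\Delta)|r_t-k(\mu(x)-t)|\le|\mu-\mu(x)|$ for fixed $x$. Hence
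\begin{equation}\label{D1}
|r_t(x)-k(\mu(x)-t)|\le D_1(x):=\int_{\R^d}\mathcal K_\eps(h)\,|\mu^h(x)-\mu(x)|\,dh .
\end{equation}
With $R=R(d)$ chosen below and $\eps_0=1/(3R)$, set
\[
\delta_t=D_1+\Big(\fint_{B_{R\eps}}\big(D_1^h+|\mu^h-\mu|\big)^2dh\Big)^{1/2}+\fint_{B_{R\eps}}|\chi_t^h-\chi_t|\,dh,
\qquad D=\int_{-M}^M\delta_t\,dt .
\]
Then $D\ge D_1$, and by \eqref{transl}
\begin{equation}\label{D}
\|D\|\le C\eps\Lambda .
\end{equation}
The function $\varphi(s)=\min\{12k(s_+)^2,\frac13\}$ is Lipschitz and nondecreasing. It satisfies $\varphi(s)\le3s_+^2$ and $\varphi(s)^2\le\frac23k(s_+)$.

\begin{lemma}[{\bf Values of $\chi_t$}]\label{l:val}
Let $x\in\toro$, $t\neq0$ and $f=\mu(x)-t$.

{\rm(a)} If $f\le-1$, then $1+\chi_t(x)\le C\delta_t(x)$.

{\rm(b)} If $\chi_t(x)\le\frac12$, then $1+\chi_t(x)\le\varphi(f)+C\delta_t(x)$.
\end{lemma}

\begin{proof}
We may assume $\delta:=\delta_t(x)\le1$. On $B_{R\eps}(x)$, the quadratic mean of $r_t-k(f)$ and the mean of $|\chi_t-\chi_t(x)|$ are at most $\delta$. Let $\omega\ge0$ be a standard bump function on this ball. Testing \eqref{EL} with $\omega^2$ gives $|\fint N(r_t,\chi_t)\omega^2|\le C\delta$.

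The polynomial in \eqref{N} has roots $y\ge0$ only if $r\le r_*:=2/\sqrt3-1$, and $r_*<k(1)$. Hence $N(-k(1),\chi)\ge c(1+\chi)$ on $[-1,1]$. If $f\le-1$, the inequality $N(r_t,\chi_t)\ge N(r_t\vee(-k(1)),\chi_t)$ gives $N(-k(1),\chi_t(x))\le C\delta$. This proves (a).

By (a) and its symmetric statement, it suffices to prove (b) for $|f|\le1$. The second variation of $\E_t$ at $\chi_t$ is nonnegative in the admissible direction $\pm\omega$. Thus, at the point $(r,\chi)=(k(f),\chi_t(x))$,
\begin{equation}\label{stab}
|N|\le C\delta,\qquad\partial_\chi N\ge-C_dR^{-2}-C\delta .
\end{equation}
In the rectangle $|r|\le k(1)$, $-1\le\chi\le\frac12$, the zeros of $N$ with $\partial_\chi N\ge0$ are the points $(r,-1)$ with $r\le0$ and $(r,-1+y(r))$ with $0<r\le r_*$. Here $y(r)$ is the smaller root of the polynomial in \eqref{N}. The roots have product $3r^2$ and sum larger than $\frac12$, so $y(r)<12r^2$ and $y(r)\le\sqrt3r_*<\frac13$.

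Near each of these zeros we have $1+\chi-\min\{12r_+^2,\frac13\}\le C|N|$. For $r>0$ the left-hand side is negative, and for $r<0$ we have $\partial_\chi N>0$. Near $(0,-1)$, formula \eqref{N} gives $N\ge c(1+\chi)$ whenever $1+\chi\ge12r_+^2$. In these neighbourhoods (b) follows from \eqref{stab}. In the rest of the rectangle $|N|+(\partial_\chi N)_-\ge c_0$, with an absolute constant $c_0>0$. Choosing $R\ge1$ with $C_dR^{-2}\le c_0/2$, we get $\delta\ge c$ there, and (b) holds again.
\end{proof}

Let $\st(x,\sigma)=\sup\{t\in[-M,M]:\chi_t(x)>\sigma\}$, with $\sup\emptyset=-M$, and write $\st=\st(\cdot,0)$. Define
\[
z=\frac12\int_{-M}^M[2\chi_t]_1\,dt,\qquad a=\mu-w,\qquad A=\mu-z,\qquad b=|a|\wedge1 .
\]
By \eqref{transl}, $\|\nabla z\|\le4\|\nabla\mu\|$.

\begin{corollary}[{\bf Comparison of $w$, $z$ and $\st$}]
At every point of $\toro$,
\begin{gather}
\big|\{t\in[-M,M]:|\chi_t|\le\tfrac12\}\big|+|z-\st|\le CD,\label{c1}\\
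|w-[\mu]_M|\vee|z-[\mu]_M|\le1+CD,\label{c2}\\
|w-z|\le\min\{b^3,|a|/5\}+CD\quad\text{if }|\mu|\le M.\label{c3}
\end{gather}
\end{corollary}

\begin{proof}
By Lemma \ref{l:val}(b), $|\chi_t|\le\frac12$ implies $\delta_t\ge c$. This gives \eqref{c1}. For $s\in[-M,M]$ we have
\[
2(w-s)=\int_s^M(1+\chi_t)\,dt-\int_{-M}^s(1-\chi_t)\,dt,
\]
and similarly for $z$. With $s=[\mu]_M$, part (a) of the lemma and its symmetric statement give \eqref{c2}. With $s=\st$, part (b) and its symmetric statement give
\[
|w-\st|\le\tfrac12\min\{|\mu-\st|^3,|\mu-\st|/3\}+CD .
\]
Hence $|\mu-\st|\le\frac65|a|+CD$ and $|w-\st|\le\min\{|a|^3,|a|/5\}+CD$. Now \eqref{c3} follows from \eqref{c1} and \eqref{c2}.
\end{proof}

\section{Localization of oscillations}
The next lemma expresses the fact that the energies $\E_t$ cannot be lowered by inserting the phase $\chi=1$ in a set.

\begin{lemma}[{\bf Nucleation inequality}]\label{l:nuc}
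Let $\Gamma=\min\{1-\chi_0,\,C_1D^2/z^2\}$, with $C_1$ a large constant and $\Gamma=1-\chi_0$ where $z=0$. If $\zeta\in H^1$, $0\le\zeta\le2M^3$, and $\zeta=0$ where $|\mu|>M-2$, then
\[
\frac85\int\zeta\,k(A_+)\le\int\zeta\,\Gamma+C\int\zeta\,(A_-+D)+C\eps\|\nabla\zeta\|_1+C\eps^2\Lambda^2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $q\in H^1$ with $|q|\le1$, and let $-M=t_0<\dots<t_J=M$ be a partition containing $0$. Put $q_{-1}=q$ and $q_j=q\wedge\chi_{t_j}$. By \eqref{mod},
\[
\E_{t_j}(q_{j-1})-\E_{t_j}(q_j)=\E_{t_j}(q_{j-1}\vee\chi_{t_j})-\E_{t_j}(\chi_{t_j}).
\]
For $t_j\ne0$ this is nonnegative, because $q_{j-1}\vee\chi_{t_j}$ is admissible. For $t_j=0$ it is at least $-\frac12\|(q_{j-1}-\chi_0)_+\|^2$, because $\chi_0$ is a critical point and $\partial_\chi N\ge-1$. When we sum over $j$, the gradient terms telescope. Refining the partition, we obtain
\begin{equation}\label{greedy}
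\frac{\eps^2}2\|\nabla q\|^2+\int\!\!\int_{q\wedge\chi_M}^qn(x,\sigma)\,d\sigma\,dx\ge-\frac12\|(q\wedge\chi^*-\chi_0)_+\|^2,
\end{equation}
where $n(x,\sigma)=N(r_{\st(x,\sigma)}(x),\sigma)$ and $\chi^*=\lim_{t\uparrow0}\chi_t$.

\emph{Step 2.} For $\lambda>0$ let $p_\lambda=1$ on $\{\zeta>\lambda\}$ and $p_\lambda=-1$ elsewhere. The function $q_\lambda=\rho_\eps*p_\lambda$ satisfies
\[
\int_0^\infty\big(|q_\lambda-p_\lambda|+\eps^2|\nabla q_\lambda|^2\big)d\lambda\le C\fint_{B_\eps}|\zeta^h-\zeta|\,dh .
\]
By \eqref{D1} we have $|n|\le C(1+|\mu|+D^2)$. The condition on the support of $\zeta$ gives $|\mu||\zeta^h-\zeta|\le C|\zeta^h-\zeta|+C|\mu^h-\mu|^2$. We take $q=q_\lambda$ in \eqref{greedy}, replace $q_\lambda$ by $p_\lambda$ in the terms without derivatives, and integrate in $\lambda$. The result is
\begin{equation}\label{greedy2}
-\int\zeta\int_{\chi_M}^1n\,d\sigma\le\frac12\int\zeta(\chi^*-\chi_0)^2+C\eps\|\nabla\zeta\|_1+C\eps^2\Lambda^2 .
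\end{equation}

\emph{Step 3.} We estimate the integrands at a point where $|\mu|\le M-2$. We may assume $D\le1$, since otherwise they are $O(D^2)$ and \eqref{D} applies. Lemma \ref{l:val} gives
\begin{gather*}
1+\chi_M\le\int_{M-1}^M(1+\chi_t)\,dt\le CD,\\
\int_{-1}^0\big(\st(\cdot,\sigma)-\st\vee\mu\big)_+d\sigma\le\int_{\st\vee\mu}^M(1+\chi_t)\,dt\le CD,
\end{gather*}
while $\st(\cdot,\sigma)\le\st$ for $\sigma>0$. By \eqref{D1}, \eqref{c1}, the monotonicity of $N$ and \eqref{N},
\begin{equation}\label{low}
\begin{aligned}
-\int_{\chi_M}^1n\,d\sigma&\ge-\int_0^1N(k(A),\sigma)\,d\sigma-\int_{-1}^0N(k(-A_-),\sigma)\,d\sigma-CD\\
&\ge2k(A_+)-CA_--CD .
\end{aligned}
\end{equation}
It remains to show that
\begin{equation}\label{up}
\tfrac12(\chi^*-\chi_0)^2\le\tfrac25k(A_+)+CA_-+\Gamma .
\end{equation}
The left-hand side is at most $1-\chi_0$. Taking $C_1$ large and using \eqref{c1}, we may thus assume $|\st|\ge|z|/2>0$.

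If $\st<0$, then $\chi^*-\chi_0\le1+\chi_t$ for $t\in(\st,0)$. Averaging Lemma \ref{l:val}(b) over these $t$ gives $\chi^*-\chi_0\le\varphi(A)+CD/|z|$. Hence
\[
\tfrac12(\chi^*-\chi_0)^2\le\tfrac35\varphi(A)^2+CD^2/z^2\le\tfrac25k(A_+)+CD^2/z^2 .
\]
If $\st>0$, then $\chi^*-\chi_0\le1-\chi_t$ for $t\in(0,\st)$, and in the same way $\chi^*-\chi_0\le\varphi(-A)+CD/|z|$. In both cases \eqref{up} follows. Together with \eqref{greedy2} and \eqref{low}, it proves the lemma.
\end{proof}

\begin{corollary}\label{c:G}
The function $G=\min\{|z|,|A|\}\,|A|\,1_{\{|\mu|\le M-3\}}$ satisfies $\|G\|\le C\eps\Lambda$.
\end{corollary}

\begin{proof}
Let $\omega$ be a cut-off function equal to $1$ on $[3-M,M-3]$ and supported in $[2-M,M-2]$. Put $p=|z|\wedge A_+$, $g=pA_+\omega(\mu)$ and $\zeta=p^2A_+\omega(\mu)^2$. Then
\[
\zeta k(A_+)\ge cg^2,\qquad\zeta\le Cg,\qquad\zeta\Gamma\le CD^2,\qquad|\nabla\zeta|\le Cg(|\nabla z|+|\nabla\mu|).
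\]
Lemma \ref{l:nuc} gives $\|g\|^2\le C\eps\Lambda\|g\|+C\eps^2\Lambda^2$. The set $\{A<0\}$ is treated symmetrically.
\end{proof}

On metastable states $w$ does not vanish: it is of order $a^3$. We remove this contribution by setting
\[
\hw=\sgn(w)\,(|w|-E)_+,\qquad E=\tau+2b^3\omega_0(\mu),
\]
where $\omega_0$ is a cut-off function equal to $1$ on $[-4,4]$ and supported in $[-5,5]$. Let $\D=\min\{1,D+G\}$, so that $\|\D\|\le C\eps\Lambda$.

\begin{lemma}[{\bf The function $\hw$}]\label{l:hw}
The following properties hold:
\begin{itemize}
\item[(a)] $\hw_\pm\le C(z_\pm^2+D^2)/\tau$, and $\hw_+\le CD^2$ where $\mu<-4$;
\item[(b)] $\|(\hw-z)1_{\{|\mu|\le M-3\}}\|\le C\tau\Lambda$;
\item[(c)] $|\nabla E|\le C\D^{1/2}|\nabla a|+C\D|\nabla\mu|$ a.e.\ on $\{\hw\ne0\}$;
\item[(d)] $\int(1-\chi_0)\hw_++\int(1+\chi_0)\hw_-\le C\tau^2\Lambda^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Where $|\mu|\le4$, \eqref{c3} gives
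\begin{equation}\label{hw}
\hw_\pm\le(\pm z+CD-\tau-b^3)_+ .
\end{equation}
Where $\pm\mu>4$, \eqref{c2} gives $\pm z\ge3-CD$ and $\pm w\ge3-CD$. Since $|\hw|\le M$ and $(s-\tau)_+\le s^2/\tau$, (a) follows.

Let $|\mu|\le M-3$. The same inequalities give $|\hw-z|\le C(|z|+D)$. By \eqref{c3} we also have $b\le2|A|+CD$ and $|\hw-z|\le C(\tau+|A|^3+D)$. As $\min\{|z|,|A|^3\}\le CG^{3/4}$, we get $|\hw-z|\le C(\tau+D+G^{3/4})$. This implies (b), because $\eps^{3/4}\le\tau$.

If $\hw\ne0$ and $|\mu|\le4$, then $b^3\le|z|+CD$ by \eqref{hw}. Together with $b\le2|A|+CD$, this gives $b^4\le C\D$. If $4<|\mu|\le5$, then $b\le|z|+CD$, and so $b^2\le C\D$. This proves (c).

For $\chi\ge\frac12$, \eqref{N} gives $N(r,\chi)\le N(-r_-,\chi)\le-\frac12(1-\chi)+Cr_-^2$. Therefore
\[
(\tfrac12-\eps^2\Delta)(1-\chi_0)\le CY,\qquad Y=1_{\{\chi_0<1/2\}}+(r_0)_-^2 .
\]
Hence $1-\chi_0$ is bounded by $C$ times the convolution of $Y$ with a probability kernel whose second moment is $O(\eps^2)$. By \eqref{c1}, $z\le CD$ where $\chi_0<\frac12$. By \eqref{D1}, $(r_0)_-\le\mu_-+D$. Finally, $z_+\mu_-\le G$ where $\mu\ge-4$. Using (a), at points where $\mu\ge-4$ we find
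\[
\hw_+Y^h\le\frac C\tau\big(|z^h-z|^2+|\mu^h-\mu|^2+D^2+(D^h)^2+G^2\big).
\]
We integrate in $x$ and against the kernel in $h$, and use $\hw_+\le CD^2$ where $\mu<-4$. This gives $\int(1-\chi_0)\hw_+\le C\eps^2\Lambda^2/\tau=C\tau^2\Lambda^2$. The other term in (d) is symmetric.
\end{proof}

\section{Proof of Theorem \ref{t:slope}}\label{s:slope}
By the standard regularity for variational inequalities, $\xi\in H^2$ and, almost everywhere,
\begin{equation}\label{ELxi}
\tau\Delta\xi=(k(\xi)+\sgn\xi-v)\,1_{\{0<|\xi|<K\}},\qquad \pm v\ge\gamma(K)\ \text{ on }\{\xi=\pm K\}.
\end{equation}
Let $\widetilde v=(|v|-\gamma(K))_+$. Since $W(v)-W_K(v)\ge\widetilde v^4/4$, we have $\|\widetilde v\|_4^4\le4X$. Define $Q\ge0$ by
\[
Q^2=|\nabla(\mu-\xi)|^2+\begin{cases}|\nabla(w-\xi)|^2&\text{on }\{\hw\ne0\},\\ |\nabla w|^2+|\nabla\xi|^2&\text{on }\{\hw=0\},\end{cases}
\]
and set $\eta=\tau^{1/2}\Lambda$ and $\Theta=\eta+\|Q\|+X^{1/2}$. Note that $\eps\Lambda=\tau\eta$.

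\smallskip
\emph{Step 1. We have}
\begin{equation}\label{s1}
\int\D|\nabla\xi|^2\le C\eta\Theta,\qquad\|\nabla(\hw-\xi)\|\le C\Theta .
\end{equation}
By \eqref{ELxi}, $|\xi-\tau\Delta\xi|\le C+\widetilde v$. Hence $|\nabla\xi|\le C\tau^{-1/2}(1+g)$, where $g$ is the convolution of $\widetilde v$ with a probability kernel. Distinguishing the cases $g\le1$ and $g>1$, we get $|\nabla\xi|^2\le C\tau^{-1/2}|\nabla\xi|+C\tau^{-1}g^2$. Thus
\[
\int\D|\nabla\xi|^2\le C\tau\eta\big(\tau^{-1/2}(\Lambda+\|Q\|)+\tau^{-1}X^{1/2}\big)\le C\eta\Theta .
\]
Lemma \ref{l:hw}(c) gives
\begin{equation}\label{gradE}
|\nabla(w-\hw)|\le C\D^{1/2}Q+C\D|\nabla\xi|\quad\text{on }\{\hw\ne0\},
\end{equation}
and the second bound in \eqref{s1} follows.

\smallskip
\emph{Step 2. We have}
\begin{equation}\label{s2}
\int\nabla\xi\cdot\nabla(\hw-\xi)\ge-C\eta\Theta .
\end{equation}
By symmetry it suffices to prove that $\int\tau\Delta\xi\;y\ge-C\tau\eta\Theta$, where $y=(\xi-\hw)_+$. Let $\omega$ be a cut-off function equal to $1$ on $(-\infty,M-4]$ and to $0$ on $[M-3,+\infty)$. Set
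\[
\ha=\mu-\hw,\qquad\zeta=\omega(\mu)\big(\min\{y,4\ha-y\}\big)_+,\qquad Z=\{y>0,\ \mu>M-4\}.
\]
Where $\zeta>0$ we have $\ha>0$ and $\xi-\mu=y-\ha<\frac34(K+M)$. By the choice of $M$, this implies $|\mu|\le M-3$.

On $Z$ we have $w\le K+1$, so $D\ge c$ by \eqref{c2}, and $|Z|\le C\tau^2\eta^2$. Using \eqref{s1}, we deduce
\begin{equation}\label{Z}
\begin{gathered}
\int_Z(1+|r_0|)\le C|Z|+C|Z|^{3/4}X^{1/4}\le C\tau\eta\Theta,\\
\eps\|\nabla\zeta\|_1\le C\eps\Theta+C\eps\int_Z|\nabla\mu|\le C\tau\eta\Theta .
\end{gathered}
\end{equation}

Outside $Z$ we claim that
\[
(k(\xi)-k(\mu))\,y\ge cy^2-2^{2/3}k(\ha)\zeta .
\]
If $\ha<y/2$, this holds because $\mu<\xi-y/2$ wherever $y>0$. If $\ha\ge y/2$, then $\zeta=y$; we add and subtract $k(\hw)$ and use \eqref{k}. By \eqref{D1} it follows that, on all of $\toro$,
\[
(k(\xi)-r_0)\,y\ge-2^{2/3}k(\ha)\zeta-CD^2-C(1+|r_0|)1_Z ,
\]
and the right-hand side is nonpositive.

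Since $v=r_0+\chi_0$, \eqref{ELxi} gives $\tau\Delta\xi\ge k(\xi)-r_0+(1-\chi_0)$ on $\{\xi>0\}$, and $\tau\Delta\xi=k(\xi)-r_0-(1+\chi_0)$ on $\{-K<\xi<0\}$. Elsewhere $\Delta\xi=0$. Moreover $y\le\hw_-$ on $\{\xi\le0\}$. By Lemma \ref{l:hw}(d) and \eqref{Z},
\begin{equation}\label{half}
\int\tau\Delta\xi\;y\ge\int_{\{\xi>0\}}(1-\chi_0)y-2^{2/3}\int\zeta k(\ha)-C\tau\eta\Theta .
\end{equation}

We now apply Lemma \ref{l:nuc} to $\zeta$. Where $\zeta>0$ we have $k(A_+)\ge k(\ha)-|\hw-z|$ and $A_-\le|\hw-z|$. Lemma \ref{l:hw}(b) and \eqref{Z} thus give
\[
\frac85\int\zeta k(\ha)\le\int\zeta\Gamma+C\tau\Lambda\|\zeta\|+C\tau\eta\Theta .
\]
Since $\frac85>2^{2/3}$ and $\zeta k(\ha)\ge c\zeta^2$, the term containing $\|\zeta\|$ can be absorbed:
\[
2^{2/3}\int\zeta k(\ha)\le\int\zeta\Gamma+C\tau\eta\Theta .
\]
On $\{\xi>0\}$ we have $\zeta\Gamma\le(1-\chi_0)y$. On $\{\xi\le0\}$, Lemma \ref{l:hw}(a) gives $\zeta\Gamma\le\hw_-\Gamma\le CD^2/\tau$, whose integral is at most $C\tau\eta^2$. Inserting these bounds in \eqref{half} proves \eqref{s2}.

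\smallskip
\emph{Step 3.} Almost everywhere,
\begin{align*}
|\nabla w|^2-|\nabla\xi|^2+|\nabla(\mu-\xi)|^2={}&Q^2+2\nabla\xi\cdot\nabla(\hw-\xi)\\
&+2\nabla\xi\cdot\nabla(w-\hw)\,1_{\{\hw\ne0\}} .
\end{align*}
By \eqref{gradE}, the last term is at least $-\frac\theta2Q^2-C_\theta\D|\nabla\xi|^2$. We integrate and use Lemma \ref{l:grad}, \eqref{s1} and \eqref{s2}:
\begin{align*}
\|\nabla\mu\|^2-\|\nabla\xi\|^2+\|\nabla(\mu-\xi)\|^2&\ge(1-\tfrac\theta2)\|Q\|^2-C_\theta\eta\Theta\\
&\ge(1-\theta)\|Q\|^2-\theta X-C_\theta\eta^2 .
\end{align*}
As $\|Q\|\ge\|\nabla(\mu-\xi)\|$, this is \eqref{slope}.\qed

\begin{proof}[Proof of Corollary \ref{c:slope}]
We may pass to a subsequence along which the slopes converge to a finite limit. By \eqref{slope}, $\xi_\eps(v_\eps)$ is bounded in $H^1$. Passing to the limit in the definition of $\Phi_\eps$, we see that every weak limit point maximizes $\int(\xi v-W^*(\xi))$ among functions with $|\xi|\le K$. It therefore equals $[\beta(v)]_K$. In \eqref{slope} we let $\eps\downarrow0$, then $\theta\downarrow0$, and finally $K\to+\infty$.
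\end{proof}

\section{Proof of Theorem \ref{t:rate}}
Fix $K\ge1$, and write $\xi=\xi_\eps(\ue)$ and $X=X_\eps(\ue)$. By the chain rule and \eqref{slope} with $\theta=\frac12$,
\begin{align*}
X'&=-\int\nabla\mu_\eps\cdot\nabla(\mu_\eps-\xi)=-\tfrac12\big(\|\nabla\mu_\eps\|^2-\|\nabla\xi\|^2+\|\nabla(\mu_\eps-\xi)\|^2\big)\\
&\le-\tfrac14\|\nabla(\mu_\eps-\xi)\|^2+\tfrac14X+C\tau(1+\|\nabla\mu_\eps\|^2).
\end{align*}
By convexity and the inequalities $\Phi_\eps\le\F\le\Fe$,
\[
\int(\beta(u)-\xi)(\ue-u)\le\F(\ue)-\F(u)+\Phi_\eps(u)-\Phi_\eps(\ue)\le X .
\]
Consequently
\[
\frac12\frac d{dt}\|\ue-u\|_{-1}^2=\int(\beta(u)-\mu_\eps)(\ue-u)\le X+\tfrac14\|\nabla(\mu_\eps-\xi)\|^2+\|\ue-u\|_{-1}^2 .
\]
We add the two inequalities. Gronwall's lemma and \eqref{energy} give, for arbitrary initial data of finite energy,
\[
\tfrac12\|\ue(t)-u(t)\|_{-1}^2+X(t)\le e^{2t}\Big(\tfrac12\|\bue-\bu\|_{-1}^2+X_\eps(\bue)+C\tau\big(1+\Fe(\bue)\big)\Big).
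\]
Now choose $K=1+\|\beta(\bu)\|_\infty$. Using $\beta(\bu)$ as a competitor in $\Phi_\eps(\bue)$, we get $X_\eps(\bue)\le\mathcal R_\eps+\frac\tau2\|\nabla\beta(\bu)\|^2$. Moreover $\Fe(\bue)\le C(1+\mathcal R_\eps)$ and $X\ge\Fe(\ue)-\F(\ue)$. This proves \eqref{rate}.\qed

\section{Proof of Theorem \ref{t:conv}}
In this section $W$ is any potential as in Section \ref{s:W}, and the notation of Sections \ref{s:prel}--\ref{s:slope} is no longer in force. We write $e_\eps(v)=\frac{\eps^2}2|\nabla v|^2+W(v)$.

\begin{lemma}[{\bf A gap for entire solutions}]\label{l:gap}
Given $0<\delta<L$, there is $c\in(0,1)$ with the following property. If $\lambda\in[\delta,L]$ and $V$ is a bounded solution of $\Delta V=W'(V)-\lambda$ in $\R^d$, then either $V\equiv\gamma(\lambda)$ or $V\le\gamma(\lambda)-c$. If $\lambda>\max_{[-1,1]}W'$, only the first case occurs.
\end{lemma}

\begin{proof}
The maximum principle gives $W'(\sup V)\le\lambda\le W'(\inf V)$. Hence $-1<V\le\gamma(\lambda)$, and $V\equiv\gamma(\lambda)$ as soon as $\inf V\ge1$. This proves the last assertion.

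Let $\phi$ minimize $\int_{B_R}(\frac12|\nabla\phi|^2+W(\phi)-\frac\delta2\phi)$ with $\phi=-1$ on $\partial B_R$. Then $-1\le\phi\le\gamma(\delta/2)$. Since $\gamma(\delta/2)>1$ is the only minimum point of $W(s)-\frac\delta2s$, we can fix $R$ so large that $\max\phi>1$.

If $\sup V>\gamma(\lambda)-c$ with $c$ small, Harnack's inequality for $\gamma(\lambda)-V$ gives $V>\gamma(\delta/2)$ on some ball of radius $R$. So a translate of $\phi$ lies below $V$. No translate can touch $V$ from below, because $\phi$ is a strict subsolution and $V>-1$. By continuity all translates lie below $V$, and $\inf V\ge\max\phi>1$.
\end{proof}

\begin{lemma}[{\bf Structure of the limits}]\label{l:str}
There are positive constants $K$, $C$ and $c_\delta$ $(\delta>0)$, depending only on $W$ and $d$, with the following property. Let $\eps=\eps_n\downarrow0$ and $\sup_n(\Fe(v_n)+|\nabla\Fe|(v_n))<+\infty$. Assume that $v_n\rightharpoonup v$ in $L^2$ and $e_\eps(v_n)\rightharpoonup e$ as measures. Then $e\in L^1$. Set
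\[
\mu_n=\mu_\eps(v_n),\quad g=e-W^{**}(v)\ge0,\quad S=\{|v|>1,\ g=0\},\quad w=\beta(v)1_S .
\]
Then:
\begin{itemize}
\item[(a)] $w\in H^1$ and $\|\nabla w\|\le\liminf\|\nabla\mu_n\|$;
\item[(b)] $\mu_n\to w$ in $L^2(S)$, and $(|\mu_n|-K)_+\to0$ in $L^2(\toro\setminus S)$;
\item[(c)] $\limsup\int\phi^2|\eps^2\nabla^2v_n|^2\le C\int_{\toro\setminus S}\phi^2$ for smooth $\phi$;
\item[(d)] outside $S$ we have $|\beta(v)|\le K$, and $g\ge c_\delta$ where $|\beta(v)|\ge\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
We may pass to subsequences. By assumption iii), $\mu_n$ is bounded in $H^1$, hence in $L^p$ for some $p>2$. We may assume $\mu_n\to\mu$ in $L^2$ and a.e.

Let $j\in\mathcal C^1(\R)$ satisfy $\inf j'>0$ and agree with $W'$ outside a compact set. Then $j(v_n)-\eps^2\Delta v_n=\mu_n+O(1)$. Testing with $|j(v_n)|^{p-2}j(v_n)$ shows that $v_n$, $W'(v_n)$ and $\eps^2\Delta v_n$ are bounded in $L^p$. It follows that $e_\eps(v_n)$ is bounded in $L^{p/2}$, so $e\in L^1$. Arguing as for \eqref{D1}, we also get
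\begin{equation}\label{loc}
|v_n-j^{-1}(\mu_n)|\le C+D_n,\qquad\|D_n\|\le C\eps\|\nabla\mu_n\| .
\end{equation}
Let $\nu_x$ be the Young measure of $(v_n)$. It has barycentre $v(x)$, and its support lies within distance $C$ of $j^{-1}(\mu(x))$. We have $\mu=\nu(W')$ and $e\ge\nu(W)$. Moreover $e=W(v)$ where $\nu_x$ is a Dirac mass, because $\eps^2|\nabla v_n|^2-v_n(\mu_n-W'(v_n))\to0$ in the sense of distributions.

Fix $0<\delta<L$, and let $c$ be as in Lemma \ref{l:gap}. Call $x$ \emph{$R$-regular} if
\[
\int_{B_R}\big(|\mu_n(x+\eps h)-\mu_n(x)|^2+D_n(x+\eps h)^2\big)dh\le1/R .
\]
For fixed $R$, the other points form a set of measure $O(\eps^2)$. We claim that for each $\eta>0$ there is $R$ such that, at every $R$-regular point with $\mu_n(x)\in[\delta,L]$, one of the functions
\[
|v_n-\gamma(\mu_n)|\wedge1,\qquad(v_n-\gamma(\mu_n)+c)_+\wedge1
\]
has mean at most $\eta$ on $B_\eps(x)$. Otherwise we rescale by $\eps$ around points where this fails, with $R\to\infty$. By \eqref{loc} and Caccioppoli's inequality, the rescaled functions $V_i$ are bounded in $H^1_{\rm loc}$, and $V_iW'(V_i)$ is bounded in $L^1_{\rm loc}$. A subsequence converges to a solution as in Lemma \ref{l:gap}, which is bounded by \eqref{loc}. This is a contradiction.

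Let $Y_n(x)$ be the mean of $|v_n-\gamma(\mu_n)|\wedge1$ on $B_\eps(x)$, so that $|\nabla Y_n|\le C/\eps$. Let $\chi_n$ be a fixed Lipschitz function of $Y_n$, equal to $1$ for $Y_n\le c/4$ and to $0$ for $Y_n\ge c/2$. By the claim with $\eta=c/8$, we have $Y_n\notin[c/4,c/2]$ on $\{\delta\le\mu_n\le L\}$, except on a set of measure $O(\eps^2)$. Hence $\chi_n\psi(\mu_n)$ is bounded in $H^1$ for every $\psi\in\mathcal C^1_c(\delta,L)$. We may thus assume that $\chi_n\to\chi\in\{0,1\}$ a.e.\ on $\{\delta<\mu<L\}$, with $\chi\psi(\mu)\in H^1$. Since $\eta$ is arbitrary, $\nu_x$ is the Dirac mass at $\gamma(\mu)$ where $\chi=1$, while $v\le\gamma(\mu)-c$ where $\chi=0$. The same argument applies to negative values of $\mu$.

Let $S'$ be the set where $\mu\ne0$ and $\nu_x$ is the Dirac mass at $\gamma(\mu)$. We have shown that $1_{S'}\psi(\mu)\in H^1$ for $\psi\in\mathcal C^1_c(\R\setminus\{0\})$. By locality its gradient is $1_{S'}\nabla\psi(\mu)$. Approximating the identity, we find $1_{S'}\mu\in H^1$, with gradient $1_{S'}\nabla\mu$.

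Outside $S'$ we have $|\mu|\le\max_{[-1,1]}|W'|$, by the last assertion of Lemma \ref{l:gap}. So $\nu_x$ is supported there in a fixed compact set, and we can choose $K$ bounding $|\mu|$ and $|\beta(v)|$. Suppose in addition that $|\beta(v)|\ge\delta$. If $\nu_x(W)-W(v)$ is small, then by compactness $\nu_x$ is close to a Dirac mass. Thus $\mu$ is close to $\beta(v)$, and $\gamma(\mu)$ is close to $v$. This is excluded by the gap corresponding to $\delta/2$. Hence $g\ge c_\delta$ at such points.

It follows that $S=S'$ and $w=1_S\mu$, which proves (a), (b) and (d). Finally, an integration by parts gives
\[
\lim\int\phi^2|\eps^2\nabla^2v_n|^2=\lim\int\phi^2|\eps^2\Delta v_n|^2=\int\phi^2\,\nu\big((W'-\mu)^2\big),
\]
and (c) follows.
\end{proof}

We can now prove the theorem.

\smallskip
\emph{Step 1. A local energy inequality.} By \eqref{energy}, along a subsequence $\ue\to v$ in $\mathcal C^0([0,T];\spazio)$ and $\mu_\eps\rightharpoonup\mu$ in $L^2(0,T;H^1)$. Moreover $\partial_tv=\Delta\mu$ and $v(0)=\bu$.

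Since $W''$ is bounded below, testing the definition of $\mu_\eps$ with $\Delta\ue$ gives $\|\eps^2\Delta\ue\|^2\le C(1+\|\nabla\mu_\eps\|)$. By iii), $\mu_\eps$ is bounded in $L^\infty(0,T;H^{-s})$ for large $s$. By interpolation, $\|\mu_\eps\|^2$ and $\|\eps^2\nabla^2\ue\|^2$ are therefore equi-integrable in time.

For smooth $\phi=\phi(x)$, the chain rule gives
\begin{align*}
\frac d{dt}\int\phi\,e_\eps(\ue)={}&-\int\phi|\nabla\mu_\eps|^2-\int\nabla\phi\cdot\big(\mu_\eps\nabla\mu_\eps-\eps^2\nabla^2\ue\nabla\mu_\eps\big)\\
&+\eps^2\int\nabla^2\phi\,\nabla\ue\cdot\nabla\mu_\eps .
\end{align*}
By Helly's theorem we may assume that $e_\eps(\ue(t))\rightharpoonup e(t)$ for all $t$. By Fatou's lemma, for a.e.\ $t$ Lemma \ref{l:str} applies along a further subsequence. The resulting $g(t)$, $S(t)$ and $w(t)$ depend only on $v(t)$ and $e(t)$. We denote by $S$ also the corresponding subset of $(0,T)\times\toro$.

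The times at which $\|\nabla\mu_\eps\|>L$ have measure at most $C/L^2$. By equi-integrability, properties (b) and (c) therefore hold in space-time along the whole subsequence. In particular $w=1_S\mu\in L^2(0,T;H^1)$ and $\nabla w=1_S\nabla\mu$. Moreover:
\begin{itemize}
\item[-] $(\mu_\eps-[\mu_\eps]_K)\nabla\mu_\eps$ converges weakly to $(w-[w]_K)\nabla\mu$, by (b);
\item[-] every weak limit of $[\mu_\eps]_K\nabla\mu_\eps$ is in $L^2$ and equals $[w]_K\nabla w$ on $S$, by (b);
\item[-] every limit of $\eps^2\nabla^2\ue\nabla\mu_\eps$ in the sense of measures is an $L^2$ field vanishing on $S$, by (c) and the Cauchy-Schwarz inequality.
\end{itemize}
By (d), $(W^{**}-W_K)'(v)=w-[w]_K$. For $\phi\ge0$ the chain rule then gives
\[
\frac d{dt}\int\phi\,(W^{**}-W_K)(v)=-\int\nabla\mu\cdot\nabla\big(\phi(w-[w]_K)\big).
\]
We pass to the limit in the local energy identity and subtract this equality. For $\widetilde e=g+W_K(v)$ and a.e.\ $t_1<t_2$ we obtain
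\begin{equation}\label{lei}
\int\phi\,\big(\widetilde e(t_2)-\widetilde e(t_1)\big)\le-\int_{t_1}^{t_2}\!\!\int\Big(\phi\,\nabla\mu\cdot\nabla(\mu-w+[w]_K)+J\cdot\nabla\phi\Big),
\end{equation}
where $J\in L^2$ and $J=[w]_K\nabla w$ on $S$. By approximation, \eqref{lei} holds for all nonnegative $\phi\in H^1\cap L^\infty$.

\smallskip
\emph{Step 2. No excess energy is created in $S$.} Let $\psi=|w|\wedge1$. We claim that
\begin{equation}\label{nonuc}
\lim_{h\downarrow0}\frac1h\int_0^{T-h}\!\!\int\psi(t)\,g(t+h)\,dx\,dt=0 .
\end{equation}
Where $\psi(t)>0$ we have $g(t)=0$ and $W_K'(v(t))=[w(t)]_K$. There the convexity of $W_K$ gives
\[
0\le g(t+h)\le\widetilde e(t+h)-\widetilde e(t)-[w(t)]_K\big(v(t+h)-v(t)\big).
\]
We multiply by $\psi(t)$, and use \eqref{lei} with $\phi=\psi(t)$ and the equation $\partial_tv=\Delta\mu$. Since time averages converge in $L^1$ and in $L^2$, the upper limit in \eqref{nonuc} is at most
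\[
\int_0^T\!\!\int\Big(-\psi\,\nabla\mu\cdot\nabla(\mu-w+[w]_K)-J\cdot\nabla\psi+\nabla\mu\cdot\nabla(\psi[w]_K)\Big).
\]
The integrand vanishes on $S$, where $\nabla\mu=\nabla w$ and $J=[w]_K\nabla w$. It also vanishes outside $S$, where $\psi=0$ and $\nabla\psi=0$. This proves \eqref{nonuc}.

\smallskip
\emph{Step 3. Identification of the limit.} Fix $\delta\in(0,1)$. Let $\Psi=W^{**}-W_\delta$, which is convex and nonnegative, and let $w^\delta=w-[w]_\delta$. By (d),
\begin{equation}\label{bad}
\Psi(v)\le C_\delta\,g\quad\text{outside }S .
\end{equation}
We claim that
\[
(1_S\Psi(v))(t+h)-(1_S\Psi(v))(t)\ge w^\delta(t)\big(v(t+h)-v(t)\big)-\frac{C_\delta}\delta\,\psi(t)g(t+h).
\]
Where $w^\delta(t)=0$, the left-hand side is nonnegative. Elsewhere $\psi(t)\ge\delta$, and the claim follows from convexity and \eqref{bad}. We integrate, divide by $h$ and use \eqref{nonuc}. For a.e.\ $t_1<t_2$ this yields
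\[
\int_{S(t_2)}\Psi(v(t_2))-\int_{S(t_1)}\Psi(v(t_1))\ge-\int_{t_1}^{t_2}\!\!\int\nabla\mu\cdot\nabla w^\delta\ge-\int_0^{t_2}\|\nabla w\|^2 .
\]
On the other hand, \eqref{wp} and \eqref{energy} give, for a.e.\ $t$,
\begin{equation}\label{glob}
\F(v(t))+\int g(t)+\int_0^t\|\nabla\mu\|^2\le\F(\bu).
\end{equation}
By the lower semicontinuity of $\F$, it follows that $\int g(t_1)\to0$ as $t_1\downarrow0$. Then \eqref{bad} gives $\liminf_{t_1\downarrow0}\int_{S(t_1)}\Psi(v(t_1))\ge\int\Psi(\bu)$. Letting $t_1\downarrow0$ and then $\delta\downarrow0$, we find
\[
\F(v(t))\ge\F(\bu)-\int_0^t\|\nabla w\|^2\quad\text{for a.e. }t .
\]
Recall that $\nabla w=1_S\nabla\mu$. Comparison with \eqref{glob} shows that $g=0$ and $\nabla\mu=\nabla w$. Thus $w=\beta(v)$ and $v$ solves \eqref{stefan}. By uniqueness $v=u$, and the whole sequence converges.

Finally, both terms on the left of the first identity in \eqref{energy} are lower semicontinuous, and their sum converges by \eqref{wp}. Hence each of them converges. This gives the convergence of the energies and the strong convergence of $\nabla\mu_\eps$.\qed

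\appendix
\section{Proof of Proposition \ref{p:opt}}
(a) Choose $\ell\in[\eps^{1/3}/2,\eps^{1/3}]$ with $1/\ell\in\mathbb N$. Let $\sigma=[\bu]_1$ and $p(y)=4\,{\rm dist}(y,\mathbb Z)-1$, and set
\[
\chi(x)=\sgn\big(\sigma(x)-p(x_1/\ell+\vartheta)\big).
\]
By the coarea formula applied to $x_1/\ell\pm(1+\sigma)/4$, we can choose $\vartheta$ so that $|\chi|=1$ a.e.\ and $\chi$ has total variation at most $C/\ell$. Note that $\chi=\sigma$ a.e.\ on $\{|\bu|\ge1\}$.

The function $P(s,y)=\int_0^y(\sgn(s-p(y'))-s)\,dy'$ is Lipschitz on $[-1,1]\times\R$ and $1$-periodic in $y$. Moreover
\[
\big|\chi-\sigma-\ell\,\partial_1\big(P(\sigma,x_1/\ell+\vartheta)\big)\big|\le C\ell|\nabla\sigma| ,
\]
so $\|\chi-\sigma\|_{H^{-1}}\le C\ell$. Define $\bue=\bu-\sigma+\rho_\eps*\chi+c_\eps$, where the constant $c_\eps=O(\ell)$ restores the mean. Then $\|\bue-\bu\|_{-1}\le C\ell$.

For a.e.\ $x$, the function $s\mapsto W(s)-W^{**}(\bu)-\beta(\bu)(s-\bu)$ vanishes together with its derivative at $s=\bu-\sigma+\chi$. Therefore
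\[
\mathcal R_\eps\le C\big(\ell^2+\eps^2\|\nabla\bue\|^2+\|\rho_\eps*\chi-\chi\|^2\big)\le C(\ell^2+\eps/\ell)\le C\eps^{2/3}.
\]

(b) This is a version of the interpolation argument of \cite{KO}. Write $v_\eps=\ue(t)$, $v=u(t)$ and $\sigma_\eps=[v_\eps]_1$. By Theorem \ref{t:conv},
\[
Y_\eps:=\Fe(v_\eps)-\F(v_\eps)=\int\Big(\frac{\eps^2}2|\nabla v_\eps|^2+W(\sigma_\eps)\Big)\to0 .
\]
Since $v_\eps\rightharpoonup v$ in $L^4$ and $\F(v_\eps)\to\F(v)$, we also have
\[
\|(v_\eps-\sigma_\eps)-(v-[v]_1)\|^2\le\F(v_\eps)-\F(v)-\int\beta(v)(v_\eps-v)\to0 .
\]
Suppose that $\eps^{-1}\|v_\eps-v\|_{-1}Y_\eps\to0$ along a subsequence. Then we can choose $\ell\to0$ such that $\|v_\eps-v\|_{-1}/\ell\to0$ and $\ell Y_\eps/\eps\to0$.

The first condition gives $\rho_\ell*v_\eps\to v$ in $L^2$, hence $\rho_\ell*\sigma_\eps\to[v]_1$. Let $H(s)=(3s-s^3)/2$. Young's inequality gives $\|\nabla H(\sigma_\eps)\|_1\le CY_\eps/\eps$, and $H(\sigma_\eps)-\sigma_\eps\to0$ in $L^1$ because $Y_\eps\to0$. The second condition thus gives $\sigma_\eps-\rho_\ell*\sigma_\eps\to0$ in $L^1$. It follows that $\sigma_\eps\to[v]_1$ in $L^1$, and so $W([v]_1)=0$ a.e. This contradicts the assumption that $\{|v|<1\}$ has positive measure.\qed

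\end{document}
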